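\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{exrem}[theorem]{Examples and Remarks}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tJ}{\widetilde J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bB}{\mathbb B}
\newcommand{\sL}{\mathscr L}
\DeclareMathOperator{\dist}{dist}

\title{Bubble trees for a semilinear elliptic equation with a sharp change of sign in the nonlinearity}
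\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the slightly subcritical Lane--Emden equation in $\rn$, $n\ge3$, with a coefficient equal to $1$ in a smooth bounded open set $\Omega$ and to $-1$ elsewhere. Clapp, Pistoia and Salda\~na found solutions with one and with two bubbles. For every $\Omega$ we construct solutions whose bubbles lie on one another according to any given rooted tree, with alternating signs and also with many nonalternating ones. Conversely, we classify all sums of bubbles in which siblings have equal signs: they form one alternating tree, the rates are explicit, and siblings form central configurations. In particular, solutions with $k_+$ positive and $k_-$ negative bubbles exist if and only if $k_+k_-\ge1$ or $k_++k_-=1$. We also prove that least energy nodal solutions concentrate at the ends of a diameter of $\Omega$, and we compute their rates.
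\end{abstract}

\section{Introduction}

This paper is about the blow-up, as $\eps\to0^+$, of solutions to
\begin{equation}\label{P}
\begin{cases}
-\Delta u=Q_\Omega(x)|u|^{q-1}u,\\
u\in D^{1,2}(\rn)\cap L^{q+1}(\rn),
\end{cases}
\qquad q:=p-\eps,\quad p:=\frac{n+2}{n-2}.
\end{equation}
Here $n\ge3$, $\Omega\subset\rn$ is a smooth bounded open set, possibly disconnected, $\Omega^c:=\rn\setminus\Omega$ and $Q_\Omega:=\one_\Omega-\one_{\Omega^c}$. The problem gives the limit profiles in models of optical waveguides whose self-focusing core shrinks, see \cite{AS,FW,CHS}.

We denote by $\|\cdot\|$ the norm of $D^{1,2}(\rn)$, by $|\cdot|_s$ that of $L^s(\rn)$, and by $\omega$ the area of $\mathbb S^{n-1}$. With $m:=\frac{n-2}2$, the \emph{bubbles} are
\[
U_{\delta,\xi}(x):=\frac{\alpha_n\delta^m}{(\delta^2+|x-\xi|^2)^m},\qquad \alpha_n:=(n(n-2))^{m/2},\qquad U:=U_{1,0}.
\]
Clapp, Pistoia and Salda\~na \cite[Theorems 1.1 and 1.2]{CPS} proved that, for small $\eps$, problem \eqref{P} has a positive solution close to one bubble, centered near a global minimum, or near a given nondegenerate critical point, of
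\[
\psi(\xi):=\int_{\Omega^c}|x-\xi|^{-2n}\,dx,\qquad\xi\in\Omega.
\]
They also found a nodal solution with two bubbles that approach the ends of a diameter of $\Omega$ \cite[Theorem 1.4]{CPS}, and left open whether it has least energy. We know of no other concentrating solutions to \eqref{P} in the literature. We treat three topics:
\begin{enumerate}
\item Existence of solutions with any number of bubbles at the same critical points of $\psi$.
\item Necessary conditions on the signs, rates and positions of the bubbles.
\item The shape of least energy nodal solutions.
\end{enumerate}

A sequence of solutions $u_\eps$, with $\eps\to0$, \emph{has $k$ bubbles} if there are signs $\sigma_i=\pm1$ and parameters $\delta_i\to0$, $\xi_i\in\rn$, depending on $\eps$, such that
\begin{equation}\label{bubbles}
u_\eps=\sum_{i=1}^k\sigma_iU_{\delta_i,\xi_i}+\phi_\eps,\qquad\|\phi_\eps\|\to0,\qquad
e_{ij}:=\Big(\frac{\delta_i\delta_j}{\delta_i^2+\delta_j^2+|\xi_i-\xi_j|^2}\Big)^m\to0\quad(i\ne j).
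\end{equation}
Pass to a subsequence along which all ratios $\delta_j/\delta_i$ and $|\xi_j-\xi_i|/\delta_i$ converge in $[0,\infty]$. We write $j\prec i$, and call $j$ a \emph{descendant} of $i$, if $\delta_j=o(\delta_i)$ and $|\xi_j-\xi_i|=O(\delta_i)$. Because $e_{ij}\to0$, two indices with a common descendant are comparable. So $\prec$ turns the indices into a signed forest, \emph{the forest of $u_\eps$}. Rescaling and taking weak limits shows that $u_\eps$ determines $(\delta_i,\xi_i)$ up to relabeling and errors $o(\delta_i)$. Hence it determines its forest.

In a forest, $\hat v$ denotes the parent of a vertex $v$, the set $T_v$ consists of $v$ and its descendants, and $k_v:=\#T_v$. Distinct vertices are \emph{siblings} if they have the same parent or if both are roots. A forest with a single root $o$ is a \emph{tree}. It is \emph{alternating} if $\sigma_v=-\sigma_{\hat v}$ for all $v\ne o$. For a tree we set
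\[
\tau_\eps:=(\kappa_n\eps)^{1/n},\qquad\kappa_n:=\frac{(n-2)\Gamma(n/2)^2}{4\Gamma(n)},\qquad
y_v:=\frac{\xi_v-\xi_{\hat v}}{\tau_\eps\delta_{\hat v}}\quad(v\ne o),
\]
\[
\cV(y):=m\sum_{v\ne o}k_v|y_v|^2+\sum_{\{v,w\}\text{ siblings}}\frac{k_vk_w}{|y_v-y_w|^{n-2}}.
\]
A point $y$ is critical for $\cV$ when the children of each vertex form a normalized central configuration of the Newtonian many-body problem in $\rn$, with masses $k_v$.

\emph{Stable} critical sets are defined in Section~\ref{ss:stable}. The set of global minima of $\psi$ is stable, and so is each nondegenerate critical point. The set of global maxima of $-\cV$ is stable too. Thus our first theorem applies to every $\Omega$.

\begin{theorem}\label{main1}
Let $\cC$ be a stable critical set of $\psi$ and let $T$ be a signed tree with $k$ vertices such that
\begin{equation}\label{H}
\text{each vertex has at least twice as many children of the opposite sign as of its own sign.}
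\end{equation}
Then, for all small $\eps>0$, problem \eqref{P} has a solution $u_\eps$ of the form \eqref{bubbles}, with $|\phi_\eps|_{q+1}\to0$, whose forest is $T$. It satisfies $\dist(\xi_o,\cC)\to0$ and
\begin{equation}\label{root}
\delta_o^n\,\psi(\xi_o)=\Big(\frac{k\omega}{2n}+o(1)\Big)\kappa_n\eps.
\end{equation}
For $v\ne o$, the ratio $\delta_v/\delta_{\hat v}$ is of order $\eps^{2/(n-2)}$ and $y_v$ is bounded. If $T$ is alternating, then
\begin{equation}\label{rates}
(\delta_v/\delta_{\hat v})^m=(k_v+o(1))\,\kappa_n\eps\qquad\text{for }v\ne o,
\end{equation}
and $y$ can be made to approach any given stable critical set of $-\cV$.
\end{theorem}

The next result is a converse. It assumes nothing about the rates or about the distance of the bubbles to $\partial\Omega$.

\begin{theorem}\label{main2}
Let $u_\eps$ be a sequence of solutions to \eqref{P} with $k$ bubbles and forest $T$. Along a subsequence the following statements hold.
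\begin{itemize}
\item[$(i)$] If $T$ is a tree, with any signs, then $\xi_o$ converges to a critical point of $\psi$ in $\Omega$ and \eqref{root} holds.
\item[$(ii)$] If any two siblings have the same sign, then $T$ is an alternating tree. After changing each $(\delta_v,\xi_v)$ by $o(\delta_v)$, formula \eqref{rates} holds and $y$ converges to a critical point of $\cV$.
\end{itemize}
\end{theorem}

Together, the two theorems determine the possible numbers of bubbles.

\begin{corollary}\label{cor}
Let $k_+,k_-\ge0$ be integers, not both zero. For every $\Omega$ and $n\ge3$, problem \eqref{P} has a sequence of solutions with $k_+$ positive and $k_-$ negative bubbles if and only if $k_+k_-\ge1$ or $k_++k_-=1$.
\end{corollary}

\begin{exrem}\label{ex}\
\begin{itemize}
\item[$(a)$] The tree with one positive vertex gives \cite[Theorems 1.1 and 1.2]{CPS}. In that case $|u_\eps^-|_{p+1}\to0$ and $\|u_\eps^-\|^2\le C|u_\eps^-|_{p+1}^{q+1}$, so $u_\eps^-=0$.
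\item[$(b)$] Every rooted tree can be given alternating signs. Let $a_k$ be the number of rooted trees with $k$ vertices; by \cite{O}, $a_k^{1/k}\to2.955\ldots$ For small $\eps$ we get at least $a_k$ pairs $\pm u_\eps$ of solutions with $k$ bubbles near each stable critical set of $\psi$.
\item[$(c)$] A positive root with one positive and two negative children satisfies \eqref{H}. So a positive bubble can lie directly on a positive bubble, although the exponent is subcritical. In particular, Theorem~\ref{main2}$(ii)$ is false without the hypothesis on siblings, even for trees.
\end{itemize}
\end{exrem}

Least energy nodal solutions to \eqref{P} exist by \cite{CHS}. Our last theorem shows that they are of the type found in \cite[Theorem 1.4]{CPS}. Its proof also shows that minimizing the two-bubble reduced energy yields a least energy nodal solution.

\begin{theorem}\label{main3}
Let $u_\eps$ be least energy nodal solutions to \eqref{P} and let $D:=\operatorname{diam}\Omega$. Then $\|u_\eps-U_{\delta_1,\xi_1}+U_{\delta_2,\xi_2}\|\to0$, where $\xi_i\in\Omega$, $|\xi_1-\xi_2|\to D$ and, for $i=1,2$,
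\begin{equation}\label{least}
\delta_i=(D+o(1))(\kappa_n\eps)^{\frac1{n-2}},\qquad
\dist(\xi_i,\partial\Omega)=\big(2^{-\frac n{n+1}}D+o(1)\big)(\kappa_n\eps)^{\frac2{(n-2)(n+1)}}.
\end{equation}
\end{theorem}

Apart from \cite{CPS}, the closest earlier results concern the slightly subcritical Dirichlet problem. Its positive bubbles were analyzed in \cite{R,H,BLR}, and its nodal solutions with two bubbles were classified in \cite{BEP}. Alternating towers, which are trees without branching, were built by Pistoia and Weth \cite{PW} and by Musso and Pistoia \cite{MP}. Rago, Vaira and Wu \cite{RVW} showed that, in a ball, a central bubble cannot be surrounded by a regular polygon of four or more opposite bubbles of comparable size at a fixed distance. In Theorem~\ref{main1} a bubble carries any number of opposite ones, but they are much smaller and lie inside its core. Clusters held in place by a critical point of a potential appear in \cite{TV,BE}. Here the parent bubble plays the part of the potential.

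We use a Lyapunov--Schmidt reduction, as in \cite{CPS}, with interaction estimates that go back to Bahri \cite{B}. The ordering of bubbles is customary in blow-up theory, see \cite{DHR}. The main difficulty is that the positions $y_v$ enter the energy only at order $\eps^{1+2/n}$, which is also the size of the squared norm of the error. We show that the main part of the error is harmonic in $\Omega$, and hence negligible at the scales of the children. We then compute the forces on subtrees from local Poho\v zaev identities, a device introduced into reduction arguments in \cite{PWY}. The resulting balance laws give both Theorem~\ref{main1} and Theorem~\ref{main2}$(ii)$.

We do not treat blow-up profiles that change sign, and we do not claim that \eqref{H} is necessary. The following problem remains open.

\begin{question}
Which signed forests occur when siblings may have different signs?
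\end{question}

Section~\ref{s:prel} collects notation and basic estimates. Section~\ref{s:exist} contains the reduction, the balance laws and the proof of Theorem~\ref{main1}. Theorem~\ref{main2} and Corollary~\ref{cor} are proved in Section~\ref{s:nec}, and Theorem~\ref{main3} in Section~\ref{s:least}. The linear theory is in the appendix.

\section{Preliminaries}\label{s:prel}

Set $f(t):=|t|^{q-1}t$, $F(t):=\frac{|t|^{q+1}}{q+1}$, $2^*:=p+1$, $r:=\frac{2n}{n+2}$ and $A:=\alpha_n\int U^p$. Integrals without a domain are over $\rn$. We have
\[
A=(n-2)\omega\alpha_n^2,\qquad\alpha_n^{p+1}=\frac{nA}\omega,\qquad\frac1{p+1}\int U^{p+1}=A\kappa_n,\qquad mp=m+2=\frac nr=n-m.
\]
The function $\psi$ is real analytic. Let $d(\xi):=\dist(\xi,\partial\Omega)$. As $d(\xi)\to0$, the sets $(\Omega^c-\xi)/d(\xi)$ approach half-spaces at distance one from the origin, and an inversion maps these to balls of radius $\frac12$. By dominated convergence,
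\begin{equation}\label{psi}
d(\xi)^n\psi(\xi)\to\frac{\omega}{n2^n}\quad\text{and}\quad d(\xi)^{n+1}|\nabla\psi(\xi)|\to\frac\omega{2^n}\qquad\text{as }d(\xi)\to0.
\end{equation}

\subsection{A truncated functional}

Fix $R$ with $\overline\Omega\subset B(0,R/2)$ and let $\bar h(x):=(R/|x|)^{n-2}$. Define $g(x,t)$ by $g(x,0)=0$ and
\[
g_t(x,t):=qQ_\Omega(x)|t|^{q-1}\ \text{ if }|x|<R,\qquad g_t(x,t):=-q\min\{|t|,\bar h(x)\}^{q-1}\ \text{ if }|x|\ge R.
\]
For $|x|\ge R$ we have $|g_t|\le q|t|^{\frac{p-1}2}\bar h^{\frac{p-1}2-\eps}$, and the last factor is bounded in $L^n(\{|x|\geq R\})$. Hence, for every measurable set $X$ and small $\eps$,
\begin{equation}\label{gt}
|g_t(\cdot,u)|_{L^{n/2}(X)}\le C\big(|u|_{L^{2^*}(X)}^{q-1}+|u|_{L^{2^*}(X)}^{(p-1)/2}\big).
\end{equation}
By dominated convergence, $J(u):=\frac12\|u\|^2-\int\!\int_0^{u(x)}g(x,t)\,dt\,dx$ is of class $C^2$ on $D^{1,2}(\rn)$.

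\begin{lemma}\label{trunc}
If $|u|_{L^{2^*}(\Omega^c)}$ is small, then $u$ is a critical point of $J$ if and only if it solves \eqref{P}. In this case $|u|\le C|u|_{L^{2^*}(\Omega^c)}\bar h$ for $|x|\ge R$.
\end{lemma}

\begin{proof}
Under either equation, Kato's inequality shows that $|u|$ is subharmonic for $|x|>R/2$. The mean value inequality gives $|u(x)|\le C|x|^{-m}|u|_{L^{2^*}(\Omega^c)}$ for $|x|\ge R$. The maximum principle then gives the stated bound. Therefore $g(x,u)=Q_\Omega f(u)$ and $u\in L^{q+1}(\rn)$.
\end{proof}

\subsection{The interaction of bubbles}

Fix $k$ and the signs $\sigma_i$. For $(\delta_i,\xi_i)\in(0,1)\times\Omega$ write $d_i:=d(\xi_i)$, $U_i:=U_{\delta_i,\xi_i}$, and
\[
Z_i^0:=\delta_i\partial_{\delta_i}U_i,\qquad Z_i^l:=\delta_i\partial_{\xi_i^l}U_i\quad(1\le l\le n),\qquad K:=\operatorname{span}\{Z_i^l\}.
\]
Then $|Z_i^l|\le CU_i$ and $-\Delta Z_i^l=pU_i^{p-1}Z_i^l$. Let $\Pi^\perp$ be the orthogonal projection of $D^{1,2}(\rn)$ onto $K^\perp$.

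A sequence of parameters, with $\eps\to0$, is \emph{admissible} if $\delta_i^\eps\to1$, $\delta_i/d_i\to0$ and $e_{ij}\to0$. Along such a sequence, $\tau\to0$ denotes any positive sequence with
\begin{equation}\label{tau}
\eps+\max_{i\ne j}e_{ij}+\max_i(\delta_i/d_i)^n\le C\tau^n.
\end{equation}
We state our estimates along admissible sequences and pass to subsequences freely. Uniform versions follow by contradiction. We also fix $\gamma$ with $1+\frac2n<\gamma<\min\{2,\frac n{n-2}\}$.

\begin{lemma}\label{inter}
Let $i\ne j$ and $0\le\eps'\le2\eps$.
\begin{itemize}
\item[$(i)$] For fixed $b\in(0,\frac n{n-2})$, $\ \int U_i^{p+1-b-\eps'}U_j^b\le Ce_{ij}^b$.
\item[$(ii)$] $\langle U_i,U_j\rangle=Ae_{ij}+O(e_{ij}^\gamma)$ and $\langle Z_i^0,U_j\rangle=mA(\theta_{ij}+o(1))e_{ij}$, where
\[
\theta_{ij}:=1-\frac{2\delta_i^2}{\delta_i^2+\delta_j^2+|\xi_i-\xi_j|^2}.
\]
\item[$(iii)$] $\int_{\Omega^c}U_i^{p+1-\eps'}=(\frac{nA}\omega+o(1))\delta_i^n\psi(\xi_i)$ and $\int_{\Omega^c}U_i^qU_j=o(\delta_i^n\psi(\xi_i)+\tau^{n+2})$.
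\item[$(iv)$] $e_{ij}=o(\max_{v\ne w}e_{vw})$, unless $i$ and $j$ are siblings or one is the parent of the other.
\end{itemize}
\end{lemma}

\begin{proof}
The conformal group acts on the parameters of the bubbles as the isometry group of the hyperbolic half-space. So it takes $(U_i,U_j)$ to $(U,U_{\lambda,0})$, where $\lambda>1$ and $\lambda+\lambda^{-1}=e_{ij}^{-1/m}$.

$(i)$: For $\eps'=0$ the integral is conformally invariant, and we use $U_{\lambda,0}\le\alpha_n\lambda^{-m}$ and $U^{p+1-b}\in L^1$. For $\eps'>0$, note that $U_i^{-\eps'}\to1$ uniformly on bounded sets. The region $|x|>R$ contributes at most $C(\delta_i\delta_j)^{mb}\le Ce_{ij}^b$.

$(ii)$: We have $\langle U_i,U_j\rangle=I(\lambda):=\alpha_n\int U^p(\lambda+|x|^2/\lambda)^{-m}$. As $|x|U^p\in L^1$, $I(\lambda)=A\lambda^{-m}(1+O(\lambda^{-1}))$. By dominated convergence, $\lambda I'(\lambda)=-(mA+o(1))\lambda^{-m}$. Now use the chain rule and $\delta_i\partial_{\delta_i}e_{ij}=m\theta_{ij}e_{ij}$.

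$(iii)$: The first claim holds because $\delta_i/d_i\to0$, $U_i^{-\eps'}\to1$ on bounded sets, and the region $|x|>L$ contributes at most $C\delta_i^n/L$ for large $L$. For the second one, use $(i)$ and $U_i^qU_j\le\eta U_i^{q+1}+C_\eta U_i^{q+1-\gamma}U_j^\gamma$ with $\eta>0$ arbitrary.

$(iv)$: After exchanging $i$ and $j$ if necessary, $j$ has a parent and $i\notin T_{\hat\jmath}$. Then $\delta_{\hat\jmath}=o(\delta_i+|\xi_i-\xi_{\hat\jmath}|)$, so $e_{ij}\le C(\delta_j/\delta_{\hat\jmath})^me_{i\hat\jmath}$.
\end{proof}

\subsection{Stable critical sets}\label{ss:stable}

Let $\cC$ be a compact set of critical points of a smooth function $\Phi$. Assume that $\Phi$ is constant on $\cC$ and has no other critical points nearby. Then $\cC$ is an isolated invariant set of the flow of $-\nabla\Phi$. We call it \emph{stable} if its Conley index has nonzero homology with coefficients in $\mathbb Z_2$.

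We use three properties of the index, see \cite{C}. It is trivial for the empty set. The index of a product is the smash product of the indices. A compact isolating neighborhood remains isolating under uniformly small changes of a $C^1$ vector field, and the index is constant along a homotopy for which the neighborhood is isolating.

A compact nondegenerate critical manifold is stable, by the Thom isomorphism. Now let $\Phi$ be real analytic with compact sublevel sets, as $\psi$ and $\cV$ are. Its minimum is an isolated critical value, by the \L ojasiewicz inequality. For small $\eta>0$ the set $\mathcal N:=\{\Phi\le\min\Phi+\eta\}$ is a compact manifold with boundary, so $H_*(\mathcal N)$ and $H_*(\mathcal N,\partial\mathcal N)$ are nonzero. Hence the set of global minima of $\Phi$ is stable for both $\Phi$ and $-\Phi$.

\section{The slightly subcritical problem: existence of bubble trees}\label{s:exist}

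In Sections~\ref{ss:error} and~\ref{ss:balance} the signs and the admissible parameters are arbitrary. We normalize the bubbles according to the scaling of the exponent $q$:
\[
V_i:=\beta_iU_i,\qquad\beta_i:=\delta_i^{-\frac{m\eps}{q-1}}\to1,\qquad W:=\sum_i\sigma_iV_i.
\]
Thus $V_i^{q-1}=U_i^{p-1}(\delta_i^mU_i)^{-\eps}$.

\subsection{Solving for the error}\label{ss:error}

Since $|W|\le\bar h$ for $|x|\ge R$, we have $\nabla J(W)=(-\Delta)^{-1}(\cR_1+\cR_2+\cR_3)$, where
\[
\cR_1:=\sum_i\sigma_i(\beta_iU_i^p-V_i^q),\qquad\cR_2:=\sum_i\sigma_iV_i^q-f(W),\qquad\cR_3:=2\,\one_{\Omega^c}f(W).
\]
The $i$-th term of $\cR_1$ is an $L^r$-isometric rescaling of $\sigma_i\beta_i(U^p-U^q)$, and $\eps^{-1}(U^p-U^q)\to U^p\ln U$ in $L^r$. Set $N(a,b):=\max\{a,b\}^{q-1}\min\{a,b\}$. Then $|\cR_2|\le C\sum_{i\ne j}N(V_i,V_j)$. Lemma~\ref{inter}$(i)$, with $b>1$ close to $1$, and Lemma~\ref{inter}$(iii)$ give
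\begin{equation}\label{res}
|\cR_1|_r+|\cR_2|_r+\sum_{i\ne j}|N(V_i,V_j)|_r=o(\tau^{m+2}),\qquad|\cR_3|_r=O(\tau^{m+2}).
\end{equation}
The function $\phi_0:=-(-\Delta)^{-1}\cR_3$ is harmonic in $\Omega$ and $\|\phi_0\|\le C\tau^{m+2}$. Hence
\begin{equation}\label{harm}
|\phi_0|+d_i|\nabla\phi_0|\le Cd_i^{-m}\tau^{m+2}\qquad\text{in }B(\xi_i,d_i/2).
\end{equation}

\begin{proposition}\label{red}
There is $\eta>0$ such that, whenever $\eps$, $\eps|\ln\delta_i|$, $\delta_i/d_i$ and $e_{ij}$ are small enough, there is a unique $\phi\in K^\perp$ with $\|\phi\|\le\eta$ and
\begin{equation}\label{proj}
\nabla J(W+\phi)=\sum_{i,l}c_{il}Z_i^l\qquad\text{for some }c_{il}\in\mathbb R.
\end{equation}
Both $\phi$ and $c_{il}$ are $C^1$ functions of the $(\delta_j,\xi_j)$. Along admissible sequences, $\|\phi-\phi_0\|=o(\tau^{m+2})$.
\end{proposition}

\begin{proof}
Let $H:=p\sum_iU_i^{p-1}$ and $\sL\phi:=\Pi^\perp(\phi-(-\Delta)^{-1}(H\phi))$ for $\phi\in K^\perp$. By Lemma~\ref{linear}, $\sL^{-1}$ is uniformly bounded, and the derivative of $\phi\mapsto\Pi^\perp\nabla J(W+\phi)$ is close to $\sL$ for $\|\phi\|\le\eta$, if $\eta$ is small. So $\phi\mapsto\phi-\sL^{-1}\Pi^\perp\nabla J(W+\phi)$ is a contraction of this ball. By \eqref{res} its fixed point satisfies $\|\phi\|\le C\tau^{m+2}$. The implicit function theorem, applied to \eqref{proj} together with $\langle\phi,Z_i^l\rangle=0$, gives the $C^1$ dependence.

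By \eqref{res} and Lemma~\ref{linear}$(i)$, $\sL\phi=\Pi^\perp\phi_0+o(\tau^{m+2})$. Moreover $|H\phi_0|_r=o(\tau^{m+2})$. Indeed, in $B(\xi_i,\sqrt{\delta_id_i})$ the $L^{2^*}$ norm of $\phi_0$ is $o(\tau^{m+2})$ by \eqref{harm}, and outside this ball the $L^{n/2}$ norm of $U_i^{p-1}$ is $o(1)$. It follows that $\phi_0$, $\Pi^\perp\phi_0$ and $\sL\Pi^\perp\phi_0$ agree up to $o(\tau^{m+2})$. Applying $\sL^{-1}$ finishes the proof.
\end{proof}

From now on $u:=W+\phi$, and $\tJ:=J(u)$ is the reduced energy. Let $\partial$ be a derivative with respect to the parameters. Differentiating $\langle\phi,Z_i^l\rangle=0$ we get
\begin{equation}\label{dJ}
\partial\tJ=\sum_{i,l}c_{il}\big(\langle Z_i^l,\partial W\rangle-\langle\partial Z_i^l,\phi\rangle\big).
\end{equation}
In particular $\tJ$ is of class $C^2$. When $\partial$ runs through the $\delta_j\partial_{\delta_j}$ and $\delta_j\partial_{\xi_j^l}$, the matrix in parentheses tends to an invertible diagonal matrix. So the $c_{il}$ vanish at a critical point of $\tJ$, and there $u$ solves \eqref{P} by Lemma~\ref{trunc}.

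\subsection{The balance laws}\label{ss:balance}

The first law governs the scales.

\begin{lemma}\label{scale}
We have $c_{il}=O(\tau^n)$ and
\[
\frac{\delta_i\partial_{\delta_i}\tJ}{mA}=\frac{2n}\omega\delta_i^n\psi(\xi_i)-\sum_{j\ne i}\sigma_i\sigma_j\theta_{ij}e_{ij}-\kappa_n\eps+o(\tau^n).
\]
\end{lemma}

\begin{proof}
For $Z=Z_i^l$,
\[
J'(u)Z=\int(\cR_1+\cR_2+\cR_3)Z-\int_0^1\!\!\int\big(g_t(x,W+t\phi)-pU_i^{p-1}\big)Z\phi\,dx\,dt.
\]
We claim that $|(g_t(\cdot,W+t\phi)-pU_i^{p-1})U_i|_r=o(\tau^m)$, so that the last term is $o(\tau^n)$. On $\Omega^c$ this follows from \eqref{gt} and $|U_i|_{L^{2^*}(\Omega^c)}\le C\tau^m$. On $\Omega$ we use $|(qV_i^{q-1}-pU_i^{p-1})U_i|_r\le C\eps$ and
\[
\big||W+t\phi|^{q-1}-V_i^{q-1}\big|V_i\le C\Big(\sum_{j\ne i}N(V_i,V_j)+V_i^{q-1}|\phi|+|\phi|^q\Big).
\]
The right-hand side is $O(\tau^{m+2})$ in $L^r(\Omega)$, and the claim follows.

After rescaling at $U_i$, the other bubbles tend weakly to zero. Hence the terms of $\cR_1$ with $j\ne i$ contribute $o(\eps)$. The $i$-th term contributes $O(\eps)$. For $l=0$ it contributes $-\sigma_imA\kappa_n\eps+o(\eps)$, because
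\[
\int U^p\ln U\;\partial_\delta U_{\delta,0}\big|_{\delta=1}=\frac1{p+1}\frac d{d\delta}\Big|_{\delta=1}\int U_{\delta,0}^{p+1}\ln U_{\delta,0}=-mA\kappa_n.
\]

Let $a\ge b$ be the two largest of the numbers $V_j(x)$. Considering separately the cases $V_i=a$ and $V_i\le b$, we find
\[
\Big|\cR_2+qV_i^{q-1}\sum_{j\ne i}\sigma_jV_j\Big|V_i\le C(a^{q-1}b^2+ab^q)\le Ca^{q+1-\gamma}b^\gamma.
\]
The integral of the last term is $O(\tau^{n\gamma})$. Also $\int(qV_i^{q-1}-pU_i^{p-1})ZV_j=o(\eps)$, again by weak convergence. Hence
\[
\int\cR_2Z=-\sum_{j\ne i}\sigma_j\langle Z,U_j\rangle+o(\tau^n).
\]
Finally, Lemma~\ref{inter}$(iii)$ gives $\int\cR_3Z=2\sigma_i\int_{\Omega^c}V_i^qZ+o(\tau^n)$, and $Z_i^0=(m+o(1))U_i$ on $\Omega^c$.

All these terms are $O(\tau^n)$, so $c_{il}=O(\tau^n)$. Then \eqref{dJ} gives $\delta_i\partial_{\delta_i}\tJ=\sigma_iJ'(u)Z_i^0+o(\tau^n)$, and Lemma~\ref{inter}$(ii)$ and $(iii)$ yield the formula.
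\end{proof}

The other two laws govern the positions. By elliptic regularity $u\in C^2(\Omega)$. For $X,Y\in\rn$ put $\bB(X,Y):=X\otimes Y+Y\otimes X-(X\cdot Y)I$. For $\chi\in C_c^\infty(\Omega)$, an integration by parts gives
\begin{equation}\label{poh}
\cP(\chi):=\int(-\Delta u-f(u))\,\chi\nabla u=\int\Big(\frac12\bB(\nabla u,\nabla u)+F(u)I\Big)\nabla\chi.
\end{equation}
A \emph{cutoff at $\xi_v$ of scale $\rho$} is a function $\chi=\chi_0((\cdot-\xi_v)/\rho)$, where $\chi_0$ is a fixed smooth radial function, equal to $1$ near $0$. We require $\chi_0$ to be supported in a closed ball about $0$, of radius less than $\frac12$, that contains none of the nonzero limits
\[
x_j:=\lim\frac{\xi_j-\xi_v}\rho\in\rn\cup\{\infty\}.
\]
We let $\cA$ be a closed annulus in this ball that contains the support of $\nabla\chi_0$ but not the origin.

If $X$ is a radial field, then $\bB(X,Y)\nabla\chi_0=(X\cdot\nabla\chi_0)Y$. If $h_1,h_2$ are harmonic in the ball, then $\bB(\nabla h_1,\nabla h_2)$ is divergence free. These facts and the mean value property show that the functions $w_i=a_i|x|^{2-n}+h_i$, with $a_i\in\mathbb R$, satisfy
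\begin{gather}
\int\bB(\nabla w_1,\nabla w_2)\nabla\chi_0=(n-2)\omega\big(a_1\nabla h_2(0)+a_2\nabla h_1(0)\big),\label{id1}\\
\int\big(nw_1I-\bB(x,\nabla w_1)\big)\nabla\chi_0=0.\label{id2}
\end{gather}

For a vertex $v$ that is not a root, define
\begin{equation}\label{mu}
\zeta_v:=\frac{\xi_v-\xi_{\hat v}}{\delta_{\hat v}},\qquad\mu_v:=-\sigma_v\sigma_{\hat v}\lim\tau^{-n}\Big(\frac{\delta_v}{\delta_{\hat v}}\Big)^m.
\end{equation}
The limit is finite by \eqref{tau}.

\begin{lemma}\label{child}
Let $v$ be a child of $a$, let $c\tau^{n/(n-2)}\le s\le\tau$ with $c>0$, and let $\chi$ be a cutoff at $\xi_v$ of scale $s\delta_a$. Then
\[
\frac{\delta_a\cP(\chi)}{(n-2)A}=\Big(\sum_{x_j=0}\mu_j\Big)\Big(\frac{\tau^n\zeta_v}{(1+|\zeta_v|^2)^{n/2}}+\frac{\tau^{2n}}{s^{n-1}}\sum_{x_j\ne0,\infty}\frac{\mu_jx_j}{|x_j|^n}\Big)+o\Big(\tau^n|\zeta_v|+\frac{\tau^{2n}}{s^{n-1}}\Big),
\]
where $j$ runs through the children of $a$.
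\end{lemma}

\begin{proof}
Put $b:=\tau^ns^{2-n}=O(1)$ and define $w$ by
\[
\sigma_a\beta_a^{-1}\delta_a^m\,u(\xi_v+s\delta_ax)=U(\zeta_v+sx)+b\,w(x).
\]
We claim that
\begin{equation}\label{w}
w\to-\alpha_n\sum_{x_j\ne\infty}\mu_j|x-x_j|^{2-n}\qquad\text{in }H^1(\cA).
\end{equation}
A child $j$ of $a$ has $\delta_j\le Cs^2\delta_a$. So it produces the $j$-th term of \eqref{w}, or $o(1)$ if $x_j=\infty$. Its descendants $i$ have $x_i=x_j$ and $(\delta_i/\delta_a)^m=o(\tau^n)$, so they contribute $o(1)$. If $i\notin T_a$, then $\delta_a^mU_i(\xi_a+\delta_a\,\cdot)=O(e_{ai})=o(b)$ in $C^1_{\rm loc}$. By Proposition~\ref{red} and \eqref{harm}, the $L^{2^*}$ norm of $\phi$ and the $L^2$ norm of $\nabla\phi$ on $B(\xi_v,s\delta_a)$ are $o(\tau^{m+2})$. Thus $\phi$ contributes
\[
o(b^{-1}s^{-m}\tau^{m+2})=o((s/\tau)^m)=o(1).
\]
This proves \eqref{w}.

Now rescale and expand the last integral in \eqref{poh}. The terms that contain only $U$ add up to $O(\eps s^n)$, because $-\Delta U-f(U)=O(\eps)$. With $U$ and $\nabla U$ evaluated at $\zeta_v+sx$, we obtain
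\[
\frac{\delta_a\cP(\chi)}{\beta_a^2}=\tau^n\!\int\big(\bB(\nabla U,\nabla w)+sU^qwI\big)\nabla\chi_0+\frac{\tau^{2n}}{2s^{n-1}}\int\bB(\nabla w,\nabla w)\nabla\chi_0+O(\eps s^n+s^{n-1}b^2).
\]
The remainder is $o(\tau^{2n}s^{1-n})$. In the first integral insert
\[
\nabla U=\nabla U(\zeta_v)-(n-2)\alpha_nsx+O(s|\zeta_v|+s^2),\qquad U^q=n(n-2)\alpha_n+O(|\zeta_v|+s+\eps).
\]
The coefficient of $\tau^ns$ tends to zero by \eqref{w} and \eqref{id2}, and $\tau^ns\le\tau^{2n}s^{1-n}$. Up to the allowed error, only $\bB(\nabla U(\zeta_v),\nabla w)$ is left in the first integral. Both integrals are now given by \eqref{w} and \eqref{id1}.
\end{proof}

\begin{lemma}\label{rootforce}
Let $o$ be a root with $\delta_o\ge c\tau d_o$, $c>0$. Assume that each $j\notin T_o$ satisfies $e_{oj}=o(\tau^n)$ or $|\xi_j-\xi_o|/d_o\to\infty$. If $\chi$ is a cutoff at $\xi_o$ of scale $d_o$, then
\[
\cP(\chi)=-\frac{2mA}\omega\,\delta_o^n\nabla\psi(\xi_o)+o(\tau^n/d_o).
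\]
\end{lemma}

\begin{proof}
We may take $\sigma_o=1$. Write $v^*(x):=d_o^mv(\xi_o+d_ox)$ for any function $v$, and note that $d_o^\eps\to1$. Consider a compact set that avoids all the $x_j$. There $U_o^*$ is of order $\tau^m$, and for $j\prec o$ we have $U_j^*=O(\tau^{m+n})$ in $C^1$. For $j\notin T_o$,
\[
U_j^*\le CU_j^*(0)\le Ce_{oj}\tau^{-m}\le C\tau^{m+2},
\]
and either hypothesis on $j$ gives $\nabla U_j^*=o(\tau^{m+2})$.

Let $\phi_1:=-2(-\Delta)^{-1}(\one_{\Omega^c}U_o^p)$. The sequence $\tau^{-m-2}\Delta(\phi_0^*-\phi_1^*)$ is bounded in $L^r$. By the previous bounds it tends to zero almost everywhere, hence weakly. Together with Proposition~\ref{red}, this gives
\[
u^*=V_o^*+\phi_1^*+\tau^{m+2}w\quad\text{on }\cA,\qquad w\text{ bounded in }H^1(\cA),\quad\nabla w\rightharpoonup0.
\]
Insert this in \eqref{poh}. The terms with $V_o^*$ alone vanish by symmetry. The rest of the term with $F$ is $O(\tau^{mq+m+2})=o(\tau^n)$. The terms that are quadratic in $\nabla(u^*-V_o^*)$ are $O(\tau^{n+2})$. The term with $\nabla V_o^*$ and $\nabla w$ is $o(\tau^n)$ by weak convergence. As $\phi_1^*$ is harmonic in the unit ball, we are left with
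\[
d_o\cP(\chi)=\int(\nabla V_o^*\cdot\nabla\chi_0)\nabla\phi_1^*+o(\tau^n)=(n-2)\omega\alpha_n\delta_o^md_o\nabla\phi_1(\xi_o)+o(\tau^n).
\]
To conclude, we compute
\[
\nabla\phi_1(\xi_o)=-\frac2\omega\int_{\Omega^c}\frac{x-\xi_o}{|x-\xi_o|^n}U_o^p=-\frac{\alpha_n^p\delta_o^{m+2}}{n\omega}\big(\nabla\psi(\xi_o)+o(d_o^{-n-1})\big).\qedhere
\]
\end{proof}

\subsection{Choosing the parameters}

Let $T$ satisfy \eqref{H}. We divide the children of each vertex $a$ into \emph{groups}. A group is either one child with sign $-\sigma_a$, or a triple $v_0,v_1,v_2$ with signs $\sigma_a,-\sigma_a,-\sigma_a$. Take $\tau:=\tau_\eps$, $s_0:=\tau^{n/(n-2)}$ and, for $v$ in the group $M$,
\begin{equation}\label{ansatz}
\xi_o=\xi,\qquad\frac{2n}\omega\delta_o^n\psi(\xi)=\lambda_o\tau^n,\qquad
\Big(\frac{\delta_v}{\delta_{\hat v}}\Big)^m=\lambda_v\tau^n,\qquad\xi_v=\xi_{\hat v}+\delta_{\hat v}(\tau y_M+s_0z_v).
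\end{equation}
Here $\xi\in\Omega$ and $\lambda_v>0$, and the points $y_M\in\rn$ are distinct for groups with the same parent. In a triple, $z_{v_1}$ and $z_{v_2}$ are distinct nonzero vectors. All the other $z_v$ are zero. These variables are smooth coordinates on an open set of parameters.

Let them converge in their domain as $\eps\to0$. Then the parameters are admissible and their forest is $T$. We have $e_{v\hat v}=(\lambda_v+o(1))\tau^n$. For siblings in one group, $e_{vw}=(\lambda_v\lambda_w|z_v-z_w|^{2-n}+o(1))\tau^n$. For siblings in different groups, $e_{vw}=O(\tau^{n+2})$. By Lemma~\ref{inter}$(iv)$ all the other $e_{ij}$ are $o(\tau^n)$. In particular \eqref{tau} holds.

In agreement with \eqref{mu}, write $\mu_v:=-\sigma_v\sigma_{\hat v}\lambda_v$. Set also $\mu_o:=\lambda_o$, $\mu_M:=\sum_{v\in M}\mu_v$, $k_M:=\sum_{v\in M}k_v$ and
\begin{gather*}
\Phi_M:=\sum_{v\in M}(\mu_v-k_v\ln\lambda_v)-\sum_{\{v,w\}\subset M}\frac{\mu_v\mu_w}{|z_v-z_w|^{n-2}},\\
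\cV_\mu(y):=m\sum_M\mu_M|y_M|^2+\sum_{\{M,M'\}}\frac{\mu_M\mu_{M'}}{|y_M-y_{M'}|^{n-2}}.
\end{gather*}
The last sum is over pairs of groups with the same parent. Let $\nabla_M$ be the gradient in the free variables $\lambda_v,z_v$ with $v\in M$.

\begin{proposition}\label{grad}
Locally uniformly in $(\lambda,\xi,y,z)$, as $\eps\to0$,
\begin{align*}
\lambda_o\partial_{\lambda_o}\tJ&=\tfrac{mA}n\tau^n(\lambda_o-k+o(1)),&\nabla_\xi\tJ&=\tfrac{mA}n\tau^n(k\nabla\ln\psi(\xi)+o(1)),\\
\nabla_M\tJ&=A\tau^n(\nabla\Phi_M+o(1)),&\nabla_y\tJ&=-A\tau^{n+2}(\nabla\cV_\mu(y)+o(1)).
\end{align*}
\end{proposition}

\begin{proof}
\emph{Step 1: translations.} Let $(S,\rho)$ be one of the following pairs:
\begin{itemize}
\item $(T,d_o)$;
\item $(\bigcup_{v\in M}T_v,\ \tau\delta_a)$, where $M$ is a group with parent $a$;
\item $(T_v,\ s_0\delta_a)$, where $v$ belongs to a triple with parent $a$.
\end{itemize}
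Let $\chi$ be a cutoff of scale $\rho$ at $\xi_o$, at some $\xi_v$ with $v\in M$, or at $\xi_v$, respectively. We claim that
\begin{equation}\label{transl}
\sum_{j\in S}\nabla_{\xi_j}\tJ=-\cP(\chi)+o(\tau^{n+2}/\rho).
\end{equation}
Put $Y_{il}:=pU_i^{p-1}Z_i^l$. Put $\chi_j:=\chi-1$ if $j\in S$ and $\chi_j:=\chi$ otherwise. In $\Omega$ we have $-\Delta u-f(u)=\sum c_{il}Y_{il}$. So \eqref{dJ}, the definition of $\cP$ and an integration by parts give
\begin{equation}\label{diff}
\sum_{j\in S}\nabla_{\xi_j}\tJ+\cP(\chi)=\sum_{i,l}c_{il}\int Y_{il}\Big(\sum_j\sigma_j\chi_j\nabla V_j+\chi_i\nabla\phi\Big).
\end{equation}
On the support of $\chi_j$ we have $\delta_j+|x-\xi_j|\ge c\rho$. Hence $|\nabla U_j|\le CU_j/\rho$ and $U_j^{p-1}\le C\rho^{-2}$ there, and $|\chi_jU_j^p|_2\le C/\rho$.

We also have $\int|\chi_j|U_j^{p+1}\le C\tau^n$. For $j\in S$ this holds because $\delta_j\le C\tau\rho$. For $j\notin S$ it holds because $\rho\le\tau\delta_a$ and $U_j\le C\delta_a^{-m}$ on the support of $\chi$. Finally, $\int U_i^pU_j\le C\tau^n$ for $i\ne j$, and $c_{il}=O(\tau^n)$. So \eqref{diff} is bounded by $C\rho^{-1}\tau^n(\tau^n+\tau^{m+2})$, which proves \eqref{transl}.

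Combining \eqref{transl} with Lemma~\ref{child}, first for $s=\tau$ and then for $s=s_0$, we get
\begin{align*}
\nabla_{y_M}\tJ&=-(n-2)A\tau^{n+2}\Big(\mu_My_M-\sum_{M'}\mu_M\mu_{M'}\frac{y_M-y_{M'}}{|y_M-y_{M'}|^n}+o(1)\Big),\\
\nabla_{z_v}\tJ&=(n-2)A\tau^n\Big(\sum_{w\in M\setminus\{v\}}\mu_v\mu_w\frac{z_v-z_w}{|z_v-z_w|^n}+o(1)\Big).
\end{align*}
These are the stated derivatives in $y$ and $z$.

\emph{Step 2: dilations.} Let $E_j:=\sum_w\mu_j\mu_w|z_j-z_w|^{2-n}$, the sum being over the other members of the group of $j$, and let $E_o:=0$. We have $\theta_{j\hat\jmath}\to1$, $\theta_{\hat\jmath j}\to-1$, and $\theta_{jw}\to1$ for siblings. So Lemma~\ref{scale} reads
\[
\delta_j\partial_{\delta_j}\tJ=mA\tau^n\Big(\mu_j-\sum_{\hat\imath=j}\mu_i-E_j-1+o(1)\Big).
\]
A change of $\lambda_v$ dilates the whole subtree $T_v$ about $\xi_v$. Thus, for $v\ne o$,
\[
m\lambda_v\partial_{\lambda_v}\tJ=\sum_{j\in T_v}\delta_j\partial_{\delta_j}\tJ+\sum_{M\subset T_v\setminus\{v\}}\Big(y_M\cdot\nabla_{y_M}\tJ+\sum_{j\in M}z_j\cdot\nabla_{z_j}\tJ\Big).
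\]
For $v=o$ the same holds with $n$ in place of $m$. By Step 1, the last sum equals $mA\tau^n(\sum_{j\prec v}E_j+o(1))$. Hence the right-hand side is $mA\tau^n(\mu_v-E_v-k_v+o(1))$, which gives the derivatives in $\lambda$.

Finally, by \eqref{ansatz},
\[
\nabla_\xi\tJ=\sum_{j\in T}\nabla_{\xi_j}\tJ-(\lambda_o\partial_{\lambda_o}\tJ)\nabla\ln\psi(\xi).
\]
By \eqref{transl} and Lemma~\ref{rootforce}, the sum is $\frac{mA}n\tau^n(\lambda_o\nabla\ln\psi(\xi)+o(1))$.
\end{proof}

\begin{lemma}\label{triple}
Each $\Phi_M$ has a compact nondegenerate critical manifold $\cC_M$ on which $\mu_M=k_M$.
\end{lemma}

\begin{proof}
If $M=\{v\}$, take $\lambda_v=k_v$. For a triple, labeled $0,1,2$,
\[
\Phi_M=\lambda_1+\lambda_2-\lambda_0+G_1+G_2-G-\sum_{i=0}^2k_i\ln\lambda_i,\qquad G_i:=\frac{\lambda_0\lambda_i}{|z_i|^{n-2}},\quad G:=\frac{\lambda_1\lambda_2}{|z_1-z_2|^{n-2}}.
\]
We use as coordinates the logarithms of $\lambda_0,\lambda_1,\lambda_2,G_1,G_2$ and the directions $z_i/|z_i|$. For any values of the first five, the opposite directions form a nondegenerate manifold of maxima, diffeomorphic to $\mathbb S^{n-1}$. It therefore suffices to find a nondegenerate critical point in the five logarithms when the directions are opposite. In that case
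\[
\ln G=-\ln\lambda_0-(n-2)\ln\big((\lambda_2G_1)^{-\frac1{n-2}}+(\lambda_1G_2)^{-\frac1{n-2}}\big).
\]
This function is concave in the five logarithms. With $t_i:=|z_i|/(|z_1|+|z_2|)$, its derivative in the direction $(a_0,a_1,a_2,b_1,b_2)$ is $L-a_0$, where $L:=t_1(a_2+b_1)+t_2(a_1+b_2)$. So the critical points are given by
\[
G=\lambda_0+k_0,\qquad\lambda_1=k_1+t_2G,\qquad\lambda_2=k_2+t_1G,\qquad G_i=t_iG.
\]
The equations $G_i=t_iG$ say that $\lambda_0=\lambda_2t_1^{n-1}=\lambda_1t_2^{n-1}$. The system therefore reduces to
\[
\lambda_0=\frac{k_2t_1^{n-1}+k_0t_1^n}{1-t_1^n}=\frac{k_1t_2^{n-1}+k_0t_2^n}{1-t_2^n},\qquad t_1+t_2=1.
\]
This has a solution $t_1\in(0,1)$ by the intermediate value theorem. The equation $G=\lambda_0+k_0$ then fixes $|z_1-z_2|$. At this point $\mu_M=\lambda_1+\lambda_2-\lambda_0=k_M$.

The Hessian there is
\[
\big(\lambda_1a_1^2+\lambda_2a_2^2+G_1b_1^2+G_2b_2^2\big)-\lambda_0a_0^2-G(L-a_0)^2
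\]
plus a nonnegative form that does not involve $a_0$. It is strictly concave in $a_0$, and the maximum over $a_0$ of the two negative terms is $-\frac{\lambda_0}{\lambda_0+G}GL^2$. The form in parentheses is positive definite and at least $\frac12GL^2$, by the Cauchy--Schwarz inequality. Since $\frac{\lambda_0}{\lambda_0+G}<\frac12$, the Schur complement is positive definite. So the Hessian is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\cV_k$ be the function $\cV_\mu$ with $\mu_M=k_M$. It equals $\cV$ if $T$ is alternating. Let $\cC'$ be a stable critical set of $-\cV_k$, for instance its set of global maxima.

Multiply each block of $-\nabla\tJ$ by a suitable smooth positive function. By Proposition~\ref{grad}, we obtain $C^1$ vector fields $X_\eps$ that converge locally uniformly to
\[
X:=\big(k-\lambda_o,\ -\nabla\psi(\xi),\ (-\nabla\Phi_M)_M,\ \nabla\cV_\mu(y)\big).
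\]
The function $\tJ$ decreases strictly along the nonconstant orbits of $X_\eps$.

Let $\mathcal N$ be a product of small compact neighborhoods of the factors of
\[
\mathcal S:=\{k\}\times\cC\times\prod_M\cC_M\times\cC'.
\]
Along a complete orbit of $X$ in $\mathcal N$, the variables other than $y$ follow gradient flows, so they rest in their critical sets. Then $\mu_M=k_M$, and $y$ rests in $\cC'$ as well. The same is true if $\mu_M$ is replaced by $t\mu_M+(1-t)k_M$, $t\in[0,1]$, in the last component of $X$. So $\mathcal N$ isolates $\mathcal S$ along a homotopy from $X$ to a product flow. By the K\"unneth formula, its Conley index has nonzero homology.

Hence, for small $\eps$, the field $X_\eps$ has a complete orbit in $\mathcal N$. The limit points of this orbit are critical points of $\tJ$, and they give solutions $u_\eps$ to \eqref{P}. As $\eps\to0$ they approach the zero set of $X$ in $\mathcal N$, which is $\mathcal S$. The assertions on the parameters now follow from \eqref{ansatz}. Since $\beta_i\to1$, we have $\|\phi_\eps\|\to0$. H\"older's inequality in $B(0,R)$ and Lemma~\ref{trunc} outside it give $|\phi_\eps|_{q+1}\to0$.
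\end{proof}

\section{The slightly subcritical problem: classification of bubble trees}\label{s:nec}

We first check that the reduction captures every sequence of solutions with $k$ bubbles.

\begin{lemma}\label{modul}
Let $u_\eps$ have $k$ bubbles. After changing each $(\delta_i,\xi_i)$ by $o(\delta_i)$, the parameters are admissible and $u_\eps=W+\phi$, with $\phi$ as in Proposition~\ref{red} and $c_{il}=0$.
\end{lemma}

\begin{proof}
The functions $v:=\sigma_i\delta_i^mu_\eps(\xi_i+\delta_i\,\cdot)$ tend weakly to $U$ and solve $-\Delta v=\delta_i^{m\eps}Q_\Omega(\xi_i+\delta_ix)f(v)$. Since $f(v)\to U^p$ in $L^1_{\rm loc}$, the coefficient of $f(v)$ tends weakly$^*$ to $1$. So $\delta_i^\eps\to1$ and, as $\partial\Omega$ is smooth, $\xi_i\in\Omega$ and $\delta_i/d_i\to0$.

Now form $W$ and $Z_i^l$ with the parameters $(t_i\delta_i,\xi_i+\delta_ix_i)$. For $(t_i,x_i)$ near $(1,0)$, the numbers $\langle u_\eps-W,Z_i^l\rangle$ converge uniformly to $\sigma_i\langle U-U_{t_i,x_i},Z^l_{t_i,x_i}\rangle$, with the obvious notation. The limit map has a nondegenerate zero at $t_i=1$, $x_i=0$. By degree theory there are $(t_i,x_i)\to(1,0)$ with $u_\eps-W\in K^\perp$. Lemma~\ref{trunc} and the uniqueness in Proposition~\ref{red} finish the proof.
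\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}$(i)$]
We follow the scheme of Han \cite{H}, away from the smaller bubbles. Let $v:=\sigma_o\beta_o^{-1}\delta_o^mu_\eps(\xi_o+\delta_o\,\cdot)$. It solves \eqref{P} for the set $(\Omega-\xi_o)/\delta_o\subset B(0,C/\delta_o)$. Since $T$ is a tree, $v\to U$ in $L^{2^*}(\{|x|>L/2\})$ for large fixed $L$, and the norm of $U$ there is small.

For $L\le\rho\le C/\delta_o$ we have $\rho^\eps\to1$ uniformly. So $\tilde v(x):=\rho^{2/(q-1)}v(\rho x)$ has small $L^{2^*}$ norm in $\frac12<|x|<2$, and $|\Delta\tilde v|\le|\tilde v|+|\tilde v|^p$. By Moser iteration, $\tilde v$ is uniformly small near $|x|=1$. Hence $v\to U$ locally uniformly in $|x|\ge L$, and
\[
-\Delta|v|\le\eta|x|^{-2}|v|\qquad\text{for }|x|\ge L,
\]
where $\eta>0$ is as small as we wish if $L$ is large.

Fix $b\in(m,n-2)$ with $bp>n+1$, and take $\eta\le b(n-2-b)$. Hardy's inequality allows us to compare $|v|$ with the supersolution $C|x|^{-b}$. We get $|\Delta v|\le C|x|^{-n-1}$, and then $|\Delta(v-U)|\le o(1)|x|^{-n-\frac12}$. A second comparison, with $o(1)(2|x|^{2-n}-|x|^{\frac32-n})$, gives $v=(1+o(1))U$ uniformly in $|x|\ge L$. Therefore
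\[
|u_\eps|^{q+1}=(\alpha_n^{p+1}+o(1))\,\delta_o^n|x-\xi_o|^{-2n}\qquad\text{uniformly on }\partial\Omega.
\]

Let $\nu$ be the outer normal. The Poho\v zaev identity of \cite[Section 3]{CFS}, together with $\int Q_\Omega|u_\eps|^{q+1}=\|u_\eps\|^2$, states that
\[
2\int_{\partial\Omega}|u_\eps|^{q+1}(x-x_0)\cdot\nu=m\eps\|u_\eps\|^2\qquad\text{for all }x_0\in\rn.
\]
In particular $\int_{\partial\Omega}|u_\eps|^{q+1}\nu=0$. By the divergence theorem,
\[
\int_{\partial\Omega}\frac{\nu}{|x-\xi|^{2n}}=\nabla\psi(\xi),\qquad\int_{\partial\Omega}\frac{(x-\xi)\cdot\nu}{|x-\xi|^{2n}}=n\psi(\xi).
\]
Thus $\nabla\psi(\xi_o)=o(d_o^{-n-1})$. By \eqref{psi}, $\xi_o$ stays away from $\partial\Omega$, and it subconverges to a critical point of $\psi$. Taking $x_0=\xi_o$ and using $\|u_\eps\|^2\to k(p+1)A\kappa_n$, we obtain \eqref{root}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}$(ii)$]
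Take the parameters of Lemma~\ref{modul}. Then $\nabla\tJ=0$ and $\cP(\chi)=0$ for every $\chi$. Let $\tau^n$ be the left-hand side of \eqref{tau}. Define $\mu_v$ by \eqref{mu} if $v$ is not a root, and by $\mu_v:=\lim\frac{2n}\omega\tau^{-n}\delta_v^n\psi(\xi_v)$ if it is a root. This last limit is zero for vertices that are not roots. Set also
\[
\eps_*:=\lim\tau^{-n}\kappa_n\eps,\qquad E_v:=\lim\tau^{-n}\sum_{w\text{ sibling of }v}e_{vw}.
\]

\emph{Step 1: the equations for the scales.} Let $v$ be a child with $\mu_v\ne0$, and apply Lemma~\ref{child} with $s=\tau$. Since siblings have equal signs, $\sum_{x_j=0}\mu_j\ne0$. Hence
\begin{equation}\label{center}
\zeta_v=O(\tau)\qquad\text{whenever }\mu_v\ne0.
\end{equation}
For such $v$ we have $\theta_{\hat vv}\to-1$ and $\tau^{-n}e_{v\hat v}\to|\mu_v|$. If $\mu_v=0$, then $e_{v\hat v}=o(\tau^n)$. So Lemmas~\ref{scale} and~\ref{inter}$(iv)$ give $\mu_v-\sum_{\hat w=v}\mu_w=\eps_*+E_v$ for every vertex $v$. Summing over a subtree,
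\begin{equation}\label{sum}
\mu_v=k_v\eps_*+\sum_{j\in T_v}E_j\ge0.
\end{equation}
In particular, if two siblings satisfy $e_{vw}\ge c\tau^n$, then $\mu_v>0$ and $\mu_w>0$.

\emph{Step 2: children are separated.} Let $v,w$ be children of one vertex, with $\mu_v,\mu_w>0$. We claim that $s:=|\zeta_v-\zeta_w|\ge c\tau$. Suppose that $s=o(\tau)$. The bound $e_{vw}\le\tau^n$ gives $s\ge c\tau^{n/(n-2)}$, so Lemma~\ref{child} applies. The finite limits $x_j$ of children with $\mu_j>0$ form a set with at least two points. Keeping $s$, we replace $v$ by such a child whose limit is an extreme point of the convex hull of this set. Then
\[
\sum_{x_j=0}\mu_j>0\qquad\text{and}\qquad\sum_{x_j\ne0,\infty}\frac{\mu_jx_j}{|x_j|^n}\ne0.
\]
By \eqref{center}, $\tau^n|\zeta_v|=o(\tau^{2n}s^{1-n})$. So $\cP(\chi)\ne0$, a contradiction.

The claim gives $e_{vw}=O(\tau^{n+2})$. With the last sentence of Step 1, this shows that $E_v=0$ unless $v$ is a root.

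\emph{Step 3: there is only one root.} If $\mu_v=0$ for all roots, then \eqref{sum} shows that $\eps_*$ and all the $E_j$ and $\mu_j$ vanish. This contradicts the definition of $\tau$. Among the roots with $\mu_v>0$, let $o$ be one with the smallest $d_v$. If $j$ is another such root, then $\delta_o,\delta_j\ge c\tau d_o$ and
\[
\tau^n\ge e_{oj}\ge c\Big(\frac{\tau d_o}{|\xi_j-\xi_o|}\Big)^{n-2},\qquad\text{so}\qquad\frac{|\xi_j-\xi_o|}{d_o}\to\infty.
\]
All the remaining $j\notin T_o$ have $e_{oj}=o(\tau^n)$, by Step 1 and Lemma~\ref{inter}$(iv)$. Lemma~\ref{rootforce} now yields $d_o^{n+1}\nabla\psi(\xi_o)\to0$, so $d_o\ge c$ by \eqref{psi}.

As $\Omega$ is bounded, it follows that $o$ is the only root with $\mu_o>0$. By Step 1, $E_j=0$ for all $j$, and \eqref{sum} becomes $\mu_v=k_v\eps_*$. Taking $v=o$ we get $\eps_*>0$. Then $\mu_v>0$ for every $v$. This means that $o$ is the only root and that the signs alternate.

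\emph{Step 4: rates and positions.} Since $\eps_*>0$, the sequence $\tau_\eps$ is comparable to $\tau$, and we may use it in place of $\tau$. Then $\mu_v=k_v$, which is \eqref{rates}. By \eqref{center} and Step 2, the points $y_v=\zeta_v/\tau_\eps$ have finite limits, which are distinct for siblings. For these limits, Lemma~\ref{child} with $s=\tau_\eps$ gives
\[
y_v=\sum_{w\text{ sibling of }v}k_w\frac{y_v-y_w}{|y_v-y_w|^n}.
\]
That is, $\nabla\cV(y)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If all signs are equal, Theorem~\ref{main2}$(ii)$ leaves only the tree with one vertex, which occurs by Theorem~\ref{main1}. If $k_+\ge k_-\ge1$, take an alternating path with $2k_--1$ vertices and negative root, and attach $k_+-k_-+1$ positive children to its last vertex. Theorem~\ref{main1} applies to this tree. The remaining case follows by changing $u_\eps$ to $-u_\eps$.
\end{proof}

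\section{The slightly subcritical problem: least energy nodal solutions}\label{s:least}

In this section $W=V_1-V_2$, $e:=e_{12}$, and $\tau^n$ is the left-hand side of \eqref{tau}. Put $I_\eps:=\frac12\|U\|^2-\int F(U)$.

\begin{lemma}\label{energy}
Along admissible sequences,
\[
\tJ=I_\eps(\beta_1^2+\beta_2^2)+A\beta_1\beta_2e+\Big(\frac{2mA}\omega+o(1)\Big)\sum_{i=1}^2\delta_i^n\psi(\xi_i)+O(\tau^{n+2}).
\]
\end{lemma}

\begin{proof}
By \eqref{res} and Proposition~\ref{red}, $\tJ=J(W)+O(\tau^{n+2})$, and
\[
J(W)=\frac12\|W\|^2-\int F(W)+2\int_{\Omega^c}F(W).
\]
By Lemma~\ref{inter}$(iii)$, the last integral gives the term with $\psi$. For $a\ge b\ge0$,
\[
|F(a-b)-F(a)-F(b)+a^qb+ab^q|\le Ca^{q+1-\gamma}b^\gamma.
\]
Hence
\[
\frac12\|W\|^2-\int F(W)=I_\eps(\beta_1^2+\beta_2^2)-\langle V_1,V_2\rangle+\int(V_1^qV_2+V_2^qV_1)+O(e^\gamma).
\]
For small fixed $\eta>0$ we have $|U^q-U^p|\le C\eps(U^p)^{2/n}(U^{p-\eta})^{1-2/n}$, and $U^{p-\eta}\in L^r$. Rescaling and H\"older's inequality give $\int V_i^qV_j=\langle V_i,V_j\rangle+O(\eps e^{2/n})$. Now apply Lemma~\ref{inter}$(ii)$.
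\end{proof}

Define
\[
t:=\frac{2\eps I_\eps}{A(q-1)}=(\kappa_n+o(1))\eps,\qquad\bar\delta:=Dt^{\frac1{n-2}},\qquad\bar d:=2^{-\frac n{n+1}}Dt^{\frac2{(n-2)(n+1)}}.
\]
Note that $\bar\delta=o(\bar d)$ and $\eps^{2/n}=o(\bar d)$. A diameter of $\Omega$ is normal to $\partial\Omega$ at both ends. As \emph{test parameters} we take $\delta_1=\delta_2=\bar\delta$ and the two points of a diameter at distance $\bar d$ from its ends. Let $\bar J_\eps$ be their reduced energy.

\begin{lemma}\label{sub}
If an admissible sequence satisfies $\tJ\le\bar J_\eps$, then $|\xi_1-\xi_2|\to D$, $\delta_i/\bar\delta\to1$ and $d_i/\bar d\to1$.
\end{lemma}

\begin{proof}
Let $\ell^2:=\delta_1^2+\delta_2^2+|\xi_1-\xi_2|^2$, so that $(\delta_1\delta_2)^m=e\ell^{2m}$. Let $\varphi(x):=x-1-\ln x\ge0$ and
\[
\mathcal E:=\frac{\tJ-2I_\eps}{At}-1+\ln t+2m\ln D.
\]
Since $\beta_i\ge1$ and $\beta_i^2\ge1+2\ln\beta_i$, Lemma~\ref{energy} gives
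\begin{equation}\label{low}
\mathcal E\ge\varphi\Big(\frac et\Big)+2m\ln\frac D\ell+\frac{2m+o(1)}{\omega t}\sum_i\delta_i^n\psi(\xi_i)+O\Big(\frac{\tau^{n+2}}t\Big).
\end{equation}
For the test parameters, $\ln\beta_i=O(\eps|\ln\eps|)$, so \eqref{low} is an equality up to $O(\eps\ln^2\eps)$. They also have $e/t=1+O(\bar d)$ and $\ell=D-2\bar d+o(\bar d)$. Using \eqref{psi}, we see that the hypothesis becomes
\begin{equation}\label{up}
\mathcal E\le\frac{2m\bar d}D\Big(2+\frac2n+o(1)\Big).
\end{equation}

The balls $B(\xi_i,d_i)$ lie in $\Omega$, so $|\xi_1-\xi_2|\le D-d_1-d_2$. As $\delta_i=o(d_i)$,
\[
\ln\frac D\ell\ge(1-o(1))\frac{d_1+d_2}D.
\]
Since $\varphi(x)\ge\frac x2-1$, inequalities \eqref{low} and \eqref{up} imply $\tau^n=O(\eps)$. The last term in \eqref{low} is then $o(\bar d)$. It follows that $e/t\to1$, $\ell\to D$ and $d_i=O(\bar d)$. In particular $\delta_1\delta_2/\bar\delta^2\to1$.

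Put $a_i:=d_i/\bar d$ and $b_i:=(\delta_i/(a_i\bar\delta))^n$. By \eqref{psi}, \eqref{low} and \eqref{up}, $\sum_i(a_i+\frac1nb_i)\le2+\frac2n+o(1)$. On the other hand, $\sum_i(\ln a_i+\frac1n\ln b_i)=\ln(\delta_1\delta_2/\bar\delta^2)\to0$. Hence $\sum_i(\varphi(a_i)+\frac1n\varphi(b_i))\to0$, that is, $a_i\to1$ and $b_i\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Minimize $\tJ$ on the compact set
\[
\mathcal M_\eps:=\{\delta_i\ge\eps^2,\ (\delta_i/d_i)^n\le\sqrt\eps,\ e\le\sqrt\eps\},
\]
which contains the test parameters. The minimizers form an admissible sequence, and by Lemma~\ref{sub} they are interior points. So they give nodal solutions. Hence $u_\eps$ has energy at most $\bar J_\eps=\frac2nS^{n/2}+o(1)$, where $S$ is the Sobolev constant. This means that $\|u_\eps\|^2\le2S^{n/2}+o(1)$.

Testing the equation with $u_\eps^\pm:=\max\{\pm u_\eps,0\}$ we get
\[
\|u_\eps^\pm\|^2\le\int_\Omega|u_\eps^\pm|^{q+1}\le(1+o(1))|u_\eps^\pm|_{L^{2^*}(\Omega)}^{q+1}.
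\]
By Sobolev's inequality, both $\|u_\eps^\pm\|^2$ and $\int_\Omega|u_\eps^\pm|^{2^*}$ tend to $S^{n/2}$. Minimizing sequences for $S$ are compact up to translations and dilations \cite{L}, so $\|u_\eps^+-U_1\|\to0$ and $\|u_\eps^--U_2\|\to0$ for some bubbles $U_1,U_2$. We have $\delta_i\to0$ because $\int_{\Omega^c}U_i^{2^*}\to0$, and $e\to0$ because $\langle u_\eps^+,u_\eps^-\rangle=0$.

Thus $u_\eps$ has two bubbles. Lemmas~\ref{modul} and~\ref{sub} give $|\xi_1-\xi_2|\to D$ and \eqref{least}. In particular, the parameters of $u_\eps$ lie in $\mathcal M_\eps$. So every minimizer of $\tJ$ on $\mathcal M_\eps$ gives a least energy nodal solution.
\end{proof}

\appendix

\section{The linearized operator}

Recall that $H=p\sum_iU_i^{p-1}$ and $\sL\phi=\Pi^\perp(\phi-(-\Delta)^{-1}(H\phi))$. The following facts are standard, compare \cite{B,MP}. We prove them for the truncated nonlinearity and for arbitrary admissible parameters.

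\begin{lemma}\label{linear}
Along an admissible sequence the following statements hold.
\begin{itemize}
\item[$(i)$] If $\|\phi\|\to0$, then $|g_t(\cdot,W+\phi)-H|_{n/2}\to0$.
\item[$(ii)$] For small $\eps$, the operator $\sL:K^\perp\to K^\perp$ is invertible and $\|\sL^{-1}\|\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$: Fix $L$ and let $X_i:=\{x\in B(\xi_i,L\delta_i):U_j(x)\le U_i(x)\text{ for all }j\}\subset\Omega$. Since $\int U_i^pU_j\to0$ for $j\ne i$, the $L^{2^*}$ norms of $U_j$ on $X_i$ and of $U_i$ on $B(\xi_i,L\delta_i)\setminus X_i$ tend to zero. Rescaling at $U_i$ and using $\delta_i^\eps\to1$, we get the convergence on $X_i$. Outside $\bigcup_iX_i$, all the $U_j$ have small $L^{2^*}$ norm if $L$ is large, and we apply \eqref{gt}.

$(ii)$: As $\sL$ is self-adjoint, it suffices to rule out a sequence $\phi\in K^\perp$ with $\|\phi\|=1$ and $\sL\phi\to0$. By Lemma~\ref{inter}$(i)$, $|U_j^{p-1}U_i|_r\to0$ for $j\ne i$, and the Gram matrix of the $Z_i^l$ tends to a positive diagonal matrix. Testing with the $Z_i^l$, we see that $\phi-(-\Delta)^{-1}(H\phi)\to0$.

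Rescale at $U_i$. The weak limit of $\phi$ solves $-\Delta z=pU^{p-1}z$ and is orthogonal to the derivatives of $U_{\delta,\xi}$ at $(1,0)$. These derivatives span all solutions in $D^{1,2}(\rn)$ \cite{BiE}, so the limit is zero. Hence $\int U_i^{p-1}\phi^2\to0$ for every $i$. This gives $\|\phi\|^2=\int H\phi^2+o(1)\to0$, a contradiction.
\end{proof}

\end{document}
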